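\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Short proofs of the two-component interior regularity criteria\\ for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Wang, L.~Zhang and Z.~Zhang proved that a suitable weak solution of the three-dimensional Navier--Stokes equations is regular at a point if two velocity components satisfy one of three critical conditions near that point. We prove all three cases at once, from a pointwise identity for vortex stretching and one application of Gronwall's inequality. Apart from classical $\eps$-regularity, the proof involves no pressure, no singular integrals and no iteration over scales. It also shows that the smallness assumption in their third case is unnecessary. We then give a short proof of their second theorem, on infinite cylinders.
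\end{abstract}

\section{Introduction}

We consider
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \dv u=0
\end{equation}
in $\Omega\times(-1,0)$, where $\Omega\subset\R^3$ is open. Write $u_h=(u_1,u_2)$, $x_h=(x_1,x_2)$ and $\omega=\curl u$. For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t)$, and let $Q_r=Q_r((0,0))$. A prime on an exponent denotes its H\"older conjugate.

A distributional solution of \eqref{NS} is a \emph{suitable weak solution} if $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $\pi\in L^{3/2}$ on $\Omega\times(-1,0)$, and
\begin{equation}\label{LEI}
\int_\Omega(|u|^2\phi)(t)+2\int_{-1}^t\!\int_\Omega|\nabla u|^2\phi
\le\int_{-1}^t\!\int_\Omega\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2\pi)\,u\cdot\nabla\phi\Big)
\end{equation}
for every nonnegative $\phi\in C_c^\infty(\Omega\times(-1,0])$ and almost every $t$. A point $z\in\Omega\times(-1,0]$ is \emph{regular} if $u\in L^\infty(Q_r(z))$ for some $r>0$, and \emph{singular} otherwise. Rescaling always means $u\mapsto ru(rx,r^2t)$, $\pi\mapsto r^2\pi(rx,r^2t)$.

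\subsection*{The theorems}

Wang, Zhang and Zhang \cite[Theorem 1.1]{WZZ} proved that a suitable weak solution in $\R^3\times(-1,0)$ is regular at $(0,0)$ if one of the following holds for some $r_0\in(0,1)$:
\begin{enumerate}
\item $u_h\in L^q_tL^p_x(Q_{r_0})$, with $\frac3p+\frac2q=1$ and $2<q<\infty$;
\item $\nabla u_h\in L^q_tL^p_x(Q_{r_0})$, with $\frac3p+\frac2q=2$ and $2<q<\infty$;
\item $\nabla u_h\in L^q_tL^p_x(Q_{r_0})$, with $\frac3p+\frac2q=2$ and $1<q\le2$, and $\lim_{r\to0}r^{-1}\|u_h\|_{L^q_tL^p_x(Q_r)}=0$.
\end{enumerate}
After restricting to $Q_{r_0}$ and rescaling, all three cases are contained in the following theorem.

\begin{theorem}\label{A}
Let $(u,\pi)$ be a suitable weak solution in $Q_1$. Suppose that either
\begin{itemize}
\item[\rm(a)] $u_h\in L^q_tL^p_x(Q_1)$, with $\frac3p+\frac2q=1$ and $2\le q<\infty$, or
\item[\rm(b)] $\nabla u_h\in L^q_tL^p_x(Q_1)$, with $\frac3p+\frac2q=2$ and $1\le q<\infty$.
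\end{itemize}
Then $(0,0)$ is regular.
\end{theorem}

The next statement contains their second result, \cite[Theorem 1.2]{WZZ}. Let $Z_r=\{x\in\R^3:|x_h|<r\}$.

\begin{theorem}\label{B}
Let $(u,\pi)$ be a suitable weak solution in $\R^3\times(-1,0)$. Let $p,q\in[1,\infty]$ satisfy $\frac3p+\frac2q\le2$ and $(p,q)\ne(\infty,1)$. If
\[
\delta(r):=r^{1-\frac3p-\frac2q}\,\|u_h\|_{L^q(-r^2,0;L^p(Z_r))}\longrightarrow0\qquad\text{as }r\to0,
\]
then $(0,0)$ is regular.
\end{theorem}

\subsection*{Previous work}

In the whole space, the Serrin condition on two velocity components is due to Bae and Choe \cite{BC}. Related criteria are in \cite{BdV,CC}. The observation that every term in the production of enstrophy contains a derivative of $u_h$ comes from this literature.

The only proof I know of the complete interior results above is that of \cite{WZZ}. For cases 1--3 it uses two local energy lemmas, three pressure lemmas that track six pressure quantities, and two iterations over scales with three small parameters each. For infinite cylinders it uses a further pressure decomposition, based on a new anisotropic estimate for harmonic functions.

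Bae and Wolf \cite{BW} proved a local Serrin-type criterion on $u_h$ for weak solutions with an $L^2$ force. Further two-component criteria are in \cite{WWZhou}. I have not had access to the full texts of these two papers, so my detailed comparison of proofs is with \cite{WZZ}. The one-component criteria of \cite{CW,WWZ,WW,KN} need either more than critical Lebesgue integrability or additional control of the whole solution, and so do not contain the results above.

\subsection*{What is new}

The contribution of this note is the proofs. For Theorem~\ref{A} we use the idea of Neustupa and Penel \cite{NP} of working up to the first singular time in a cylinder whose parabolic boundary is regular. See \cite{Sk} for other uses of this idea, and \cite{CIV} for a recent use with the vorticity equation. Two observations make the argument short.
\begin{itemize}
\item Vortex stretching is a quadratic form in $\omega$ alone, whose coefficients involve $\nabla u_h$ alone. This is identity \eqref{id} below, a consequence of the classical relation $\omega\cdot\nabla u_3=\omega\cdot\partial_3u$. The estimate for the truncated vorticity therefore closes by itself. We never recover $\nabla u$ from $\omega$ or correct the divergence of a truncated field.
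\item The regular cylinder is found by differentiating one monotone function, without the Hausdorff measure theorem of \cite{CKN}. The same $\eps$-regularity criterion then starts and finishes the proof.
\end{itemize}
At no extra cost, the result is purely local, includes $p=\infty$, and omits the smallness assumption in case~3. These are improvements on \cite{WZZ}, but I claim no priority for them.

For Theorem~\ref{B} we keep the test function of \cite{WZZ}. The simplification is that the elementary pressure bound on a ball can be summed along the axis. This removes the estimate for harmonic functions, the subtraction of horizontal means and the pressure decay estimate, so that only the energy is iterated. The case $p=\infty$ needs no separate treatment.

\section{Standard tools}

For $0\le\sigma\le1$ and $\frac1m=\frac12-\frac\sigma3$, the Sobolev and H\"older inequalities give
\begin{equation}\label{GN}
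\|f\|_{m}\le C\|f\|_{2}^{1-\sigma}\|\nabla f\|_{2}^{\sigma},\qquad f\in H^1(\R^3).
\end{equation}
On a ball of fixed radius the same holds with $\|f\|_{H^1}$ in place of $\|\nabla f\|_2$.

We use two classical facts about suitable weak solutions. Neither distinguishes any component of the velocity.

\begin{itemize}
\item[(R1)] \emph{There is an absolute constant $\eps_*>0$ such that $z\in\Omega\times(-1,0]$ is regular whenever}
\[
\limsup_{r\to0}\frac1r\iint_{Q_r(z)}|\omega|^2<\eps_*.
\]
\item[(R2)] \emph{The set of regular points is relatively open in $\Omega\times(-1,0]$, and $u$ and all its spatial derivatives are locally bounded on this set.}
\end{itemize}

Fact (R1) is the vorticity form of the Caffarelli--Kohn--Nirenberg criterion; see Tian and Xin \cite{TX} and Gustafson, Kang and Tsai \cite[Theorem 1.1]{GKT}. The latter theorem is also the external input of \cite{WZZ}.

Fact (R2) is a well-known consequence of the one-scale criterion \cite{CKN,Lin}, in the form of \cite[Lemma 2.2]{ESS}: \emph{there is an absolute constant $\eps_0>0$ such that, if $r^{-2}\iint_{Q_r(z)}(|u|^3+|\pi|^{3/2})<\eps_0$, then $\nabla^ku$ is bounded in $Q_{r/2}(z)$ for every $k\ge0$.} We recall the deduction, because regularity is defined here with backward cylinders.

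Let $u$ be bounded in $Q_R(z)$, where $z=(x,t)$, and let $\mathcal R_i$ be the Riesz transforms. In $Q_R(z)$ the pressure is the sum of $\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j\mathbf 1_{B_R(x)})\in L^\infty_tL^6_x$ and an $L^{3/2}$ function that is harmonic in space. Hence $\pi\in L^{3/2}_tL^6_x(Q_{R/2}(z))$. By H\"older's inequality the quantity in the criterion is $O(r^{1/4})$, so it is less than $\eps_0$ for some $r$. If $t<0$, this remains true when $t$ is slightly increased. The criterion thus gives bounds in a relative neighbourhood of $z$.

\section{Proof of Theorem \ref{A}}

\paragraph{Step 1: an identity.}
The vector $\nabla u_3-\partial_3u=(-\omega_2,\omega_1,0)$ is orthogonal to $\omega$. Together with $\dv u=0$, this gives
\[
\omega\cdot\nabla u_3=\omega\cdot\partial_3u=\sum_{j=1}^2(\omega_j\,\partial_3u_j-\omega_3\,\partial_ju_j).
\]
Therefore
\begin{equation}\label{id}
\omega\cdot(\omega\cdot\nabla u)=\sum_{j=1}^2\nabla u_j\cdot P_j(\omega),
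\qquad P_j(\xi):=\xi_j\,\xi+\xi_3(\xi_je_3-\xi_3e_j).
\end{equation}
All we need about $P_1$ and $P_2$ is that they are homogeneous quadratic polynomials.

\paragraph{Step 2: a cylinder with regular parabolic boundary.}
Since $\omega\in L^2(Q_1)$, we can choose $\lambda$ so large that the nondecreasing function
\[
F(\rho)=\iint_{Q_\rho\cap\{|\omega|>\lambda\}}|\omega|^2
\]
satisfies $F(1)<\eps_*/2$. As $\int_0^1F'\le F(1)$, there is $\rho\in(0,1)$ at which $F'(\rho)$ exists and is less than $\eps_*/2$.

Let $z=(x,t)$ lie on the parabolic boundary of $Q_\rho$, that is, $t\le0$ and $\max(|x|,\sqrt{-t})=\rho$. For small $r$ we have $Q_r(z)\subset Q_{\rho+r}\setminus Q_{\rho-r}$. Hence, as $r\to0$,
\[
\frac1r\iint_{Q_r(z)}|\omega|^2\le C\lambda^2r^4+\frac{F(\rho+r)-F(\rho-r)}r\longrightarrow2F'(\rho)<\eps_*.
\]
By (R1), $z$ is regular.

\paragraph{Step 3: the first singular time.}
Suppose that $(0,0)$ is singular. By (R2) and Step 2, the singular points in $\overline{Q_\rho}$ form a nonempty compact set $S\subset B_\rho\times(-\rho^2,0]$. Choose $z_*=(x_*,T)\in S$ with $T$ minimal. Choose $\chi\in C_c^\infty(B_\rho)$ equal to $1$ near the spatial projection of $S$, and put $w=\chi\omega$.

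All points of $\overline{B_\rho}\times[-\rho^2,T)$ are regular. On this set all spatial derivatives of $u$ are locally bounded, by (R2). So is $\partial_t\omega$, by the vorticity equation
\[
\partial_t\omega-\Delta\omega+u\cdot\nabla\omega=\omega\cdot\nabla u.
\]
Thus $\|w(t)\|_2^2$ is locally Lipschitz on $[-\rho^2,T)$, and we may multiply the equation by $\chi^2\omega$ and integrate in space. Using \eqref{id} and $\chi^2P_j(\omega)=P_j(w)$, we get
\begin{equation}\label{ens}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2
=\underbrace{\sum_{j=1}^2\int\nabla u_j\cdot P_j(w)}_{J}
+\int|\omega|^2\big(|\nabla\chi|^2+\chi\,u\cdot\nabla\chi\big).
\end{equation}
The compact set $\supp\nabla\chi\times[-\rho^2,0]$ consists of regular points. By (R2), the last integral is at most a constant $K$ independent of $t$.

\paragraph{Step 4: Gronwall's inequality.}
In case (a), let $g(t)=\|u_h(t)\|_{L^p(B_1)}$. Integrate by parts and use \eqref{GN} with $\sigma=\frac3p=1-\frac2q$, so that $\frac1m=\frac12-\frac1p$:
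\[
|J|\le C\int|u_h||w||\nabla w|\le Cg\,\|w\|_m\|\nabla w\|_2\le Cg\,\|w\|_2^{2/q}\|\nabla w\|_2^{2-2/q}.
\]
In case (b), let $g(t)=\|\nabla u_h(t)\|_{L^p(B_1)}$. Use \eqref{GN} with $\sigma=\frac3{2p}=1-\frac1q$, so that $m=2p'$:
\[
|J|\le C\int|\nabla u_h||w|^2\le Cg\,\|w\|_{2p'}^2\le Cg\,\|w\|_2^{2/q}\|\nabla w\|_2^{2-2/q}.
\]
In both cases Young's inequality gives $|J|\le\|\nabla w\|_2^2+Cg^q\|w\|_2^2$. Hence \eqref{ens} yields
\[
\frac d{dt}\|w\|_2^2\le Cg^q\|w\|_2^2+2K\qquad\text{for a.e. }t\in(-\rho^2,T).
\]
Since $g^q$ is integrable, $M:=\sup_{-\rho^2<t<T}\|w(t)\|_2^2$ is finite. Since $\chi=1$ near $x_*$, for small $r$ we have
\[
\frac1r\iint_{Q_r(z_*)}|\omega|^2\le Mr.
\]
By (R1), $z_*$ is regular. This contradicts $z_*\in S$. \qed

\section{Proof of Theorem \ref{B}}

For $r>0$ put $I_r=(-\min(r^2,1),0)$ and
\[
E(r)=\frac1r\Big(\esssup_{t\in I_r}\int_{Z_r}|u|^2+\int_{I_r}\!\int_{Z_r}|\nabla u|^2\Big),
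\qquad N(r)=\sup_{R\ge r}E(R).
\]
The function $N$ is nonincreasing, and it is finite because $u$ has finite energy. By (R1), it suffices to show that $E(r)\to0$ as $r\to0$. We will deduce this from the estimate
\begin{equation}\label{decay}
E(\theta r)\le C_0\big(\theta+\theta^{-2}\delta(r)\big)N(r),\qquad 0<r\le1,\quad 0<\theta\le\tfrac12,
\end{equation}
where $C_0\ge1$ depends only on $p$ and $q$. It is enough to prove \eqref{decay} for $r=1$: rescale, and then restrict to $-1<t<0$, which can only decrease $N$. In Steps 1 and 2 we write $N=N(1)$.

\paragraph{Step 1: the horizontal flux.}
We claim that
\begin{equation}\label{flux}
\int_{-1}^0\!\int_{Z_1}|u_h|\,(|u|^2+2|\pi|)\le C\delta(1)N.
\end{equation}
The hypotheses imply $q>1$. Define $s$ by $s'=\frac32q'$. Then $1<s\le3$ and $s'\le p$.

For almost every $t$ we have $\pi=\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j)$, since the difference is harmonic and belongs to $L^{3/2}(\R^3)$. The following estimates hold at almost every time. The balls $D_k=B_2(ke_3)$, $k\in\mathbb Z$, cover $Z_1$. The balls $D_k^*=B_4(ke_3)$ lie in $Z_4$ and have bounded overlap. Apply the $L^s$ boundedness of $\mathcal R_i\mathcal R_j$ to the part of $u_iu_j$ inside $D_k^*$, and the kernel bound $C|x-y|^{-3}$ to the part outside. This gives
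\begin{equation}\label{ball}
\big\||u|^2+2|\pi|\big\|_{L^s(D_k)}\le C\|u\|_{L^{2s}(D_k^*)}^2+C\int_{\R^3}\frac{|u(y)|^2\,dy}{(1+|y-ke_3|)^3}.
\end{equation}

We sum over $k$. For the first terms on the right, \eqref{GN} with $\sigma=1/q'$ and $m=2s$, followed by H\"older's inequality for sums, gives
\[
\sum_k\|u\|_{L^{2s}(D_k^*)}^2\le C\sum_k\|u\|_{L^2(D_k^*)}^{2/q}\|u\|_{H^1(D_k^*)}^{2/q'}\le CN^{1/q}\|u\|_{H^1(Z_4)}^{2/q'}.
\]
For the second terms, note that $\sum_k(1+|y-ke_3|)^{-3}\le C(1+|y_h|)^{-2}$ and
\[
\int_{\R^3}\frac{|u(y)|^2\,dy}{(1+|y_h|)^2}\le C\sum_{n\ge0}4^{-n}\int_{Z_{2^n}}|u|^2\le C\sum_{n\ge0}2^{-n}N\le CN.
\]
Since $s'\le p$, we have $\|u_h\|_{L^{s'}(D_k\cap Z_1)}\le C\|u_h\|_{L^p(Z_1)}$ for every $k$. H\"older's inequality on each $D_k\cap Z_1$ and \eqref{ball} now yield
\[
\int_{Z_1}|u_h|\,(|u|^2+2|\pi|)\le C\|u_h\|_{L^p(Z_1)}\Big(N^{1/q}\|u\|_{H^1(Z_4)}^{2/q'}+N\Big).
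\]
As $\int_{-1}^0\|u\|_{H^1(Z_4)}^2\,dt\le4N$, H\"older's inequality in time gives \eqref{flux}.

\paragraph{Step 2: proof of \eqref{decay}.}
Fix a smooth function $\zeta(x_h,t)$ with values in $[0,1]$. Let it equal $1$ when $|x_h|\le\frac12$ and $t\ge-\frac14$, and vanish when $|x_h|\ge\frac34$ or $t\le-\frac12$. As in \cite{WZZ}, take
\[
\phi=\zeta\,\Gamma,\qquad \Gamma(x_h,t)=\frac{\theta^2}{\theta^2-t}\exp\Big(-\frac{|x_h|^2}{4(\theta^2-t)}\Big),\qquad t\le0.
\]
We have $\partial_t\Gamma+\Delta\Gamma=0$, and $\Gamma+|\nabla\Gamma|\le C\theta^2$ wherever $|x_h|\ge\frac12$ or $t\le-\frac14$. Consequently
\[
\phi\ge\tfrac14\ \text{ on }Z_\theta\times I_\theta,\qquad
|\partial_t\phi+\Delta\phi|\le C\theta^2,\qquad
|\nabla\phi|\le C\theta^{-1},\qquad \partial_3\phi=0.
\]
This $\phi$ may be used in \eqref{LEI}. Indeed, multiply it by a cutoff $\eta(x_3/L)$ and let $L\to\infty$. The error terms vanish because $|u|^2$, $|u|^3$ and $|\pi||u|$ are integrable on $\R^3\times(-1,0)$. Since $\partial_3\phi=0$, only $u_h$ appears in $u\cdot\nabla\phi$. So \eqref{LEI} and \eqref{flux} give
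\[
\theta E(\theta)\le C\theta^2N+C\theta^{-1}\delta(1)N,
\]
which is \eqref{decay} for $r=1$.

\paragraph{Step 3: conclusion.}
Let $\theta_0=1/(2C_0)$. Since $\delta(r)\to0$, estimate \eqref{decay} provides $r_1>0$ such that $E(R)\le N(R/\theta_0)$ for all $R\le r_1$. If $r\le r_1$ and $\theta_0r\le R\le r$, it follows that $E(R)\le N(r)$. Hence $N(\theta_0r)=N(r)$ for all $r\le r_1$. Being monotone, $N$ is constant on $(0,r_1]$.

Returning to \eqref{decay}, we obtain
\[
\limsup_{r\to0}E(r)\le C_0\,\theta\,N(r_1)\qquad\text{for every }\theta\in(0,\tfrac12].
\]
Thus $E(r)\to0$, and $(0,0)$ is regular by (R1). \qed

\begin{thebibliography}{99}\small

\bibitem{BC} H.-O. Bae and H. J. Choe, \emph{A regularity criterion for the Navier--Stokes equations}, Comm. Partial Differential Equations 32 (2007), 1173--1187.

\bibitem{BW} H.-O. Bae and J. Wolf, \emph{A local regularity condition involving two velocity components of Serrin-type for the Navier--Stokes equations}, C. R. Math. 354 (2016), 167--174.

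\bibitem{BdV} H. Beir\~ao da Veiga, \emph{On the smoothness of a class of weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 2 (2000), 315--323.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CC} D. Chae and H. J. Choe, \emph{Regularity of solutions to the Navier--Stokes equation}, Electron. J. Differential Equations 1999, No. 5.

\bibitem{CW} D. Chae and J. Wolf, \emph{On the Serrin-type condition on one velocity component for the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 240 (2021); arXiv:1911.02699.

\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, \emph{Regularity for axisymmetric Navier--Stokes with an Euler length}, arXiv:2609.20762.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003), 211--250.

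\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, \emph{Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations}, Comm. Math. Phys. 273 (2007), 161--176.

\bibitem{KN} K. Kang and D. D. Nguyen, \emph{Local regularity criteria in terms of one velocity component for the Navier--Stokes equations}, J. Math. Fluid Mech. 25 (2023), article 10.

\bibitem{Lin} F.-H. Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{NP} J. Neustupa and P. Penel, \emph{Regularity of a suitable weak solution to the Navier--Stokes equations as a consequence of regularity of one velocity component}, in Applied Nonlinear Analysis, Kluwer/Plenum, New York, 1999, 391--402.

\bibitem{Sk} Z. Skal\'ak, \emph{Commentary on local and boundary regularity of weak solutions to Navier--Stokes equations}, Electron. J. Differential Equations 2004, No. 9.

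\bibitem{TX} G. Tian and Z. Xin, \emph{Gradient estimation on Navier--Stokes equations}, Comm. Anal. Geom. 7 (1999), 221--257.

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, \emph{Scaling-invariant Serrin criterion via one velocity component for the Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 41 (2024), 159--185.

\bibitem{WZZ} W. Wang, L. Zhang and Z. Zhang, \emph{On the interior regularity criteria of the 3-D Navier--Stokes equations involving two velocity components}, arXiv:1410.2399.

\bibitem{WW} Y. Wang and G. Wu, \emph{Anisotropic regularity conditions for the suitable weak solutions to the 3d Navier--Stokes equations}, arXiv:1410.2991.

\bibitem{WWZhou} Y. Wang, G. Wu and D. Zhou, \emph{Some interior regularity criteria involving two components for weak solutions to the 3D Navier--Stokes equations}, J. Math. Fluid Mech. 20 (2018).

\end{thebibliography}
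\end{document}
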